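# Moser's straightening theorem at the critical regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\alpha\in\mathbb R^N$ be Diophantine with exponent $\tau$. We prove that Moser's theorem on straightening the vector field $\alpha+f$ on $\mathbb T^N$ holds as soon as $f$ is small in $H^{\tau+1}$, or even in $W^{\tau+1,p}$ for some $p>1$. No Dini or summability condition is needed. In particular, smallness in $C^N$ suffices when $\tau=N-1$. Under the same hypothesis we prove tame estimates in all Sobolev norms, with loss $\tau$ for a fixed frequency and loss $2\tau$ in the Lipschitz norms of Feola, Giuliani, Montalto and Procesi. The three numbers $\tau+1$, $\tau$, $2\tau$ are optimal.

## 1. Introduction

Let $N\ge2$, $\tau\ge N-1$ and $\mathbb T^N=\mathbb R^N/2\pi\mathbb Z^N$. Put
$$DC(\gamma,\tau)=\{\alpha\in\mathbb R^N:\ |\alpha\cdot k|\ge\gamma|k|^{-\tau}\ \text{ for all } k\in\mathbb Z^N\setminus\{0\}\}.$$
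We write $\langle u\rangle$ for the mean, $|u|_q$ for the $L^q$ norm with normalized measure, and $\|u\|_s$ for the $H^s$ norm. For a family $u(\xi)$, $\xi\in\mathcal O$, we set, as in [FGMP],
$$\|u\|_s^{\gamma,\mathcal O}=\sup_{\xi}\|u(\xi)\|_s+\gamma\sup_{\xi\ne\xi'}\frac{\|u(\xi)-u(\xi')\|_{s-1}}{|\xi-\xi'|}.$$
The norm of the Besov space $B^s_{q,2}$ is
$$\|u\|_{s,q}=\Big(\sum_{l\ge0}4^{ls}|\Delta_lu|_q^2\Big)^{1/2},$$
where $\Delta_l$ are the Littlewood–Paley blocks. Recall that $B^s_{2,2}=H^s$, that $W^{s,p}\subset B^s_{p,2}$ for $1<p\le2$, and that $B^1_{q,2}\subset W^{1,q}$ for $2\le q<\infty$ [ST].

### 1.1 Previous results

**Tame estimates.** Feola, Giuliani, Montalto and Procesi [FGMP, Theorem 3.1] take $\tau=N+2$ and a Lipschitz family of smooth fields $\xi+f(\cdot;\xi)$. They assume that $\gamma^{-1}\|f\|^{\gamma,\mathcal O}_{s_1}$ is small for a certain $s_1\ge[N/2]+2\tau+7$. They straighten the field by a map $\mathrm{id}+\beta$ for $\xi$ in a Cantor set $\mathcal O_\infty$, with
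$$\|\beta\|^{\gamma,\mathcal O_\infty}_s\le C_s\gamma^{-1}\|f\|^{\gamma,\mathcal O}_{s+2\tau+4}.$$
Alazard and Shao [AS] gave a paradifferential proof. Their tame Lipschitz estimate at level $s$ uses $f\in H^{s+2\tau+1}$, and they do not try to optimize the regularity assumptions.

**Minimal regularity.** The best result I know in general dimension is Pöschel's [P]. For a fixed $\alpha$, he obtains a $C^1$ conjugacy if $\sum_l2^{l(\tau+1)}|\Delta_lf|_2$ is small, that is, if $f$ is small in $B^{\tau+1}_{2,1}$. This space is strictly smaller than $H^{\tau+1}$, and Tong and Li [TL] determine the logarithmic gap.

For $\tau=N-1$, Paulusch [Pa] treats $f\in C^N$ with a Dini condition on the derivatives of order $N$. In the other direction, Herman's counterexamples show that $C^{N-\varepsilon}$ is not enough (see [H] and the discussions in [P, Pa]). These results leave the classes $C^N$ and $H^{\tau+1}$ undecided.

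For $N=2$ the theory of circle maps gives more. Denjoy's theorem [D] gives a topological conjugacy in class $C^2$. For $\tau=1$ this conjugacy is absolutely continuous [KO]; see also [H, LW].

### 1.2 New results

Let $X$ be a continuous vector field. We say that a homeomorphism $\Psi=\mathrm{id}+\beta$, with $\beta$ periodic, *straightens $X$ to $\alpha$* if
$$\Psi(x(t))=\Psi(x(0))+t\alpha\qquad\text{for every solution of }\dot x=X(x).$$
Solutions are then unique, and $\Psi$ conjugates the flow to the linear flow. For $\Psi\in C^1$ the condition means $D\Psi\,X=\alpha$.

A *rotation vector* of $X$ is a vector $\int X\,d\mu$, where $\mu$ is a probability measure with $\int Du\,X\,d\mu=0$ for all $u\in C^\infty(\mathbb T^N)$. Every limit point of $(x(t)-x(0))/t$ as $t\to\infty$ is a rotation vector.

**Theorem A.** *Let $1<p\le2$. There is $\eta=\eta(N,\tau,p)>0$ such that the following holds whenever $\alpha\in DC(\gamma,\tau)$ and $\delta:=\gamma^{-1}\|f\|_{\tau+1,p}\le\eta$.*

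1. *There are $\lambda\in\mathbb R^N$ with $|\lambda|\le C\gamma\delta$, and a homeomorphism $\Psi=\mathrm{id}+\beta$ with $\langle\beta\rangle=0$, such that $\Psi$ straightens $X=\alpha+\lambda+f$ to $\alpha$.*
2. *For all $s>0$ and $2\le q<\infty$,*
$$\|\Psi-\mathrm{id}\|_{s,q}+\|\Psi^{-1}-\mathrm{id}\|_{s,q}\le C_{s,q}\,\gamma^{-1}\|f\|_{s+\tau,p}.$$
*In particular $\Psi^{\pm1}\in W^{1,q}$ for all $q<\infty$, and $\Psi$ is a $C^\infty$ diffeomorphism if $f\in C^\infty$.*
3. *For $z\in\mathbb R^N$, every rotation vector $\alpha'$ of $X+z$ satisfies $|\alpha'-\alpha-z|\le|z|/2$. The pair $(\lambda,\Psi)$ is unique.*
4. *If moreover $f\in B^{\tau+1}_{p,1}$, then $\Psi$ is a $C^1$ diffeomorphism.*

Part 4 contains Pöschel's theorem. Parts 1 and 3, together with $C^N\subset H^N$, give a local Denjoy theorem in every dimension.

**Corollary.** *Let $\alpha\in DC(\gamma,N-1)$. If $\gamma^{-1}\|X-\alpha\|_{C^N}$ is small enough and $\alpha$ is a rotation vector of $X$, then the flow of $X$ is topologically conjugate to the linear flow with frequency $\alpha$.*

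The next result is the sharp form of [FGMP, Theorem 3.1].

**Theorem B.** *There is $\eta_*=\eta_*(N,\tau)>0$ with the following property. Let $\mathcal O\subset\mathbb R^N$ be compact, let $0<\gamma\le1$, and suppose that*
$$\delta:=\gamma^{-1}\|f\|^{\gamma,\mathcal O}_{\tau+1}\le\eta_*.$$
*Then there is a bi-Lipschitz map $\alpha_\infty:\mathbb R^N\to\mathbb R^N$, with*
$$\sup|\alpha_\infty-\mathrm{id}|+\gamma\operatorname{Lip}(\alpha_\infty-\mathrm{id})\le C\gamma\delta,$$
*such that for each $\xi$ in $\mathcal O_\infty=\{\xi\in\mathcal O:\alpha_\infty(\xi)\in DC(\gamma,\tau)\}$ the field $\xi+f(\cdot;\xi)$ is straightened to $\alpha_\infty(\xi)$ by a map $\mathrm{id}+\beta(\xi)$ as in Theorem A. Moreover,*
$$\|\beta(\xi)\|_s\le C_s\gamma^{-1}\|f(\xi)\|_{s+\tau}\quad(s>0),\qquad \|\beta\|_s^{\gamma,\mathcal O_\infty}\le C_s\gamma^{-1}\|f\|_{s+2\tau}^{\gamma,\mathcal O}\quad(s\ge2).$$
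*If $\tau>N-1$, then $|\mathcal O\setminus\mathcal O_\infty|\le C_{\mathcal O}\gamma$. If $f$ is even, then $\beta$ is odd. If a component of $f$ vanishes, so do the same components of $\beta(\xi)$ and $\alpha_\infty(\xi)-\xi$, for $\xi\in\mathcal O_\infty$.*

By the last assertion, the reducibility theorem for quasi-periodic transport equations [FGMP, Theorem 4.1] also holds with $s_1=\tau+1$, with the same proof.

Call $\alpha\in DC(\gamma,\tau)$ *exact* if $|\alpha\cdot k_n|\le C|k_n|^{-\tau}$ along a sequence of integer vectors with $|k_n|\to\infty$. For $\tau=N-1$ this is automatic by Dirichlet's theorem. For $\tau>N-1$, exact vectors are constructed in Section 6.

**Theorem C (optimality).** *In parts 1–3, let $\alpha$ be exact.*

1. *Let $0\le\sigma<\tau+1$ and $d\ge0$. There are trigonometric polynomials $f_n\to0$ in $H^\sigma$ and in $C^\sigma$, each with a unique straightening pair $(\lambda_n,\mathrm{id}+\beta_n)$ with $\langle\beta_n\rangle=0$, such that $\|\beta_n\|_s/\|f_n\|_{s+d}\to\infty$ for all large $s$. So below the index $\tau+1$ there is no tame theorem with any fixed loss.*
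2. *The loss $\tau$ in Theorems A and B cannot be lowered.*
3. *There are $f$, arbitrarily small in $H^{\tau+1}$, for which $\Psi^{-1}$ is not Lipschitz.*
4. *For $\tau>N-1$, the loss $2\tau$ in Theorem B cannot be lowered.*

### 1.3 The method

The conjugacy is an infinite composition of maps $\mathrm{id}+w_j$. The proofs in [P, Pa] need $\sum|Dw_j|_\infty<\infty$ to keep its derivative bounded. At the critical regularity one only has $\sum|Dw_j|^2_\infty<\infty$, and by Theorem C(3) the derivative can be unbounded.

The main new step is Proposition 2. It shows that the derivative and its inverse still stay bounded in every $L^q$, $q<\infty$. This is enough, because the small divisor estimate turns $L^r$ bounds into $L^\infty$ bounds for any $r>1$.

The small divisor argument is Rüssmann's [R]. The iteration with geometric scales and a modifying term follows Moser [M] and Pöschel [P]. The use of square-summability is inspired by the martingale argument of Katznelson and Ornstein on the circle [KO].

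## 2. Preliminaries

Constants may depend on $N,\tau,p$ and on their subscripts. Vectors carry the Euclidean norm and multilinear maps the operator norm. By rescaling time we take $\gamma=1$ in the proof of Theorem A. Fix $r=(1+p)/2$, so that $1<r<p\le 2$.

Let $\chi:\mathbb R^N\to[0,1]$ be smooth and even, equal to $1$ on $|k|\le\frac12$ and to $0$ on $|k|\ge1$. Let $S_K$ be the Fourier multiplier $\chi(k/K)$. Then $\Delta_0u=S_1u=\langle u\rangle$, and $\Delta_l=S_{2^l}-S_{2^{l-1}}$ for $l\ge1$.

If $u$ has spectrum in $|k|\le K$, with $K\ge 1$, Bernstein's inequalities give $|D^iu|_q\le C_iK^i|u|_q$ and $|u|_\infty\le CK^{N/q}|u|_q$.

**Series and products.** Let $K_j=L^j$ with $L\ge2$ fixed, let $m$ be an integer, and let $0<s<m$. If $|D^iu_j|_q\le c_jK_j^i$ for $i=0$ and $i=m$, then
$$\Big\|\sum_ju_j\Big\|_{s,q}\le C_{s,m,L}\Big(\sum_jK_j^{2s}c_j^2\Big)^{1/2}.\tag{1}$$
Indeed, $|\Delta_lu_j|_q\le C_mc_j\min\{1,(K_j/2^l)^m\}$, and Schur's test applies. Applying (1) with $L=2$ to the telescoping series of $S_{2^l}u\,S_{2^l}v$ gives
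$$\|uv\|_{s,3/2}\le C_s\big(\|u\|_{s,6}|v|_2+|u|_6\|v\|_s\big),\qquad s>0.\tag{2}$$

**Scaled norms.** The operator $S_K$ is convolution with a rescaled Schwartz function of integral $1$. So there is $C_0\ge1$ such that, for all $K>0$,
$$|(1-S_K)u|_r\le C_0|u|_r,\qquad|(1-S_{K/2})u|_r\le C_0K^{-1}\max_i|\partial_iu|_r.$$
From now on $L$ is a fixed power of $2$ with $L\ge\max\{16,2C_0^2\}$, and
$$K_j=L^j,\qquad[u]_{m,j}=\max_{|\nu|\le m}K_j^{-|\nu|}|\partial^\nu u|_r.$$
Apply the identity $1-S_K=(1-S_K)(1-S_{K/2})^{m-|\nu|}$ to $\partial^\nu u$. For every $m\ge1$ this gives
$$[(1-S_{K_{j+1}})u]_{m,j+1}\le C_0^{m+1}L^{-m}[u]_{m,j}\le2^{-m}[u]_{m,j}.\tag{3}$$

**Local suprema.** Partition $\mathbb T^N$ into cubes $Q$ of side $\pi/K_j$. Let $u^{\sharp j}$ be the function equal to $\sup_Q|u|$ on each $Q$. For $l\ge j$, the Sobolev inequality on the subcubes of side $\pi/K_l$ gives
$$\sup_Q|u|^r\le CK_l^N\sum_{|\nu|\le N}K_l^{-r|\nu|}\int_Q|\partial^\nu u|^r.$$
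Summing over $Q$, we obtain
$$|u^{\sharp j}|_r\le C(K_l/K_j)^{N/r}[u]_{N,l}\qquad(l\ge j).\tag{4}$$

**Lemma 1.** *For $\alpha\in DC(1,\tau)$ and $K\ge1$,*
$$\Big(\sum_{0<|k|\le K}|\alpha\cdot k|^{-r}\Big)^{1/r}\le CK^\tau,\qquad\sum_{0<|k|\le K}\frac{|\hat u(k)|}{|\alpha\cdot k|}\le CK^\tau|u|_r.$$

*Proof.* The numbers $\alpha\cdot k$ with $|k|\le K$ include $0$ and are at mutual distance at least $(2K)^{-\tau}$. So the first sum is at most $2(2K)^{r\tau}\sum_{n\ge1}n^{-r}$. The second bound follows from the inequalities of Hölder and Hausdorff–Young. ∎

## 3. Square-summable compositions

Consider a finite or infinite sequence of smooth maps $w_j:\mathbb T^N\to\mathbb R^N$, $j\ge0$, and numbers $a_j\ge0$, such that
$$|D^iw_j|_\infty\le a_jK_{j+1}^{i-1}\quad\text{for all }i\ge0,\qquad A:=\Big(\sum_ja_j^2\Big)^{1/2}\le\tfrac12.\tag{5}$$
Each $\phi_j=\mathrm{id}+w_j$ is a diffeomorphism. Put
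$$\Phi_0=\mathrm{id},\quad\Phi_{j+1}=\Phi_j\circ\phi_j,\quad\Psi_j=\Phi_j^{-1},\quad M_j=D\Phi_j,\quad P_j=M_j^{-1}.$$
Let $W_j=(\|M_j\|_{HS}^2+\|P_j\|_{HS}^2)^{1/2}\ge1$, where $\|\cdot\|_{HS}$ is the Hilbert–Schmidt norm.

**Proposition 2.** *For all $i\ge0$ and $q<\infty$,*
$$|W_j|_q\le C_q,\qquad|P_j-I|_2\le CA,\qquad|D^iM_j|+|D^iP_j|\le C_iK_j^iW_j^{2i+1}\ \text{ pointwise}.$$
*The constants are independent of $j$ and of the sequence.*

*Proof.* **Step 1: distortion.** Let $\Gamma_j=P_jD^2\Phi_j$ and $b_j=K_j^{-1}|\Gamma_j|_\infty$. The chain rule gives
$$\Gamma_{j+1}=(D\phi_j)^{-1}\big((\Gamma_j\circ\phi_j)[D\phi_j,D\phi_j]+D^2w_j\big).$$
Since $|D\phi_j|\le\frac32$ and $|(D\phi_j)^{-1}|\le2$, we get
$$b_{j+1}\le\tfrac9{2L}b_j+2a_j\le\tfrac12b_j+2a_j.$$
As $b_0=0$, it follows that $(\sum b_j^2)^{1/2}\le4A\le2$.

We have $\partial_vM_j=M_j\Gamma_j[v,\cdot]$ for every vector $v$. Gronwall's inequality therefore gives
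$$|P_j(x)M_j(x+v)-I|\le e^{b_jK_j|v|}-1.\tag{6}$$
Take $v=w_j(x)$, so that $b_jK_j|v|\le a_jb_j/L\le\frac1{16}$. Since $M_{j+1}=(M_j\circ\phi_j)(I+Dw_j)$, we obtain
$$M_{j+1}=M_jU_j,\qquad U_j=I+Dw_j+O(a_jb_j),\qquad|U_j-I|\le\tfrac34.\tag{7}$$

**Step 2: moments.** Let $F(M)$ be a polynomial of degree at most $q$ in the entries of $M$ and $M^{-1}$. Define
$$F'(M)H=\frac d{dt}F(M(I+tH))\Big|_{t=0}.$$
The derivatives of $M$ and $M^{-1}$ in this direction are $MH$ and $-HM^{-1}$. So the coefficients of the linear form $F'(M)$ are again such polynomials of degree at most $q$. Using $\partial_vM_j=M_j\Gamma_j[v,\cdot]$, we find
$$|D(F'(M_j))|\le C_Fb_jK_jW_j^q.$$

On the convex set $|U-I|\le\frac34$, the function $U\mapsto F(M_j(x)U)$ has $C^2$ norm at most $C_FW_j(x)^q$. By (7) and Taylor's formula,
$$|F(M_{j+1})-F(M_j)-F'(M_j)Dw_j|\le C_F(a_j^2+a_jb_j)W_j^q.$$
The linear term is only of order $a_j$ pointwise. Its mean is smaller, as an integration by parts shows:
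$$|\langle F'(M_j)Dw_j\rangle|\le C_Fb_jK_j|w_j|_\infty\langle W_j^q\rangle\le C_Fa_jb_j\langle W_j^q\rangle.$$
Therefore
$$|\langle F(M_{j+1})\rangle-\langle F(M_j)\rangle|\le C_F(a_j^2+a_jb_j)\langle W_j^q\rangle,\qquad\sum_j(a_j^2+a_jb_j)\le5A^2.$$

For even $q$, choose $F=(\|M\|_{HS}^2+\|M^{-1}\|^2_{HS})^{q/2}$. This gives $\langle W_j^q\rangle\le(2N)^{q/2}e^{5C_FA^2}$. Then choose $F=\|M^{-1}-I\|_{HS}^2$. This gives $|P_j-I|_2^2\le CA^2$.

**Step 3: higher derivatives.** Let
$$h_{i,j}=\sup_x K_j^{1-i}\frac{|D^i\Phi_j(x)|}{|M_j(x)|}.$$
Then $h_{1,j}=1$, and $h_{i,0}=0$ for $i\ge2$. We have $|D^l\phi_j|\le\frac32K_{j+1}^{l-1}$ for $l\ge1$, and $|M_j\circ\phi_j|\le2|M_{j+1}|$. For $i\ge2$, Faà di Bruno's formula yields
$$h_{i,j+1}\le2(3/2)^iL^{1-i}h_{i,j}+C_i\sum_{1\le l<i}h_{l,j}.$$
The first coefficient is at most $\frac12$. By induction on $i$, $\sup_jh_{i,j}\le C_i$. Thus $|D^iM_j|\le C_iK_j^iW_j$. The bound for $P_j$ follows by differentiating $\partial P_j=-P_j(\partial M_j)P_j$. ∎

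For a vector field $u$, write $\Phi_j^*u=P_j\,(u\circ\Phi_j)$.

**Lemma 3.** *Assume (5).*

*(a) If $u$ has spectrum in $|k|\le K_l$ and $l\ge j$, then $[\Phi_j^*u]_{m,l}\le C_m|u|_p$.*

*(b) For smooth $u$ and $q<\infty$,*
$$K_j^{-i}|D^i(u\circ\Psi_j)|_q\le C_{i,q}\max_{l\le i}K_j^{-l}|D^lu|_{2q}.$$

*(c) If the sequence is infinite, then $\Phi_j$ and $\Psi_j$ converge uniformly and in $H^1$ to mutually inverse homeomorphisms $\Phi$ and $\Psi$. For $s>0$ and $2\le q<\infty$,*
$$\|\Phi-\mathrm{id}\|_{s,q}+\|\Psi-\mathrm{id}\|_{s,q}\le C_{s,q}\Big(\sum_jK_j^{2s-2}a_j^2\Big)^{1/2}.$$

*Proof.* (a) For $|\nu|\le m$, the chain rule and Proposition 2 give
$$K_l^{-|\nu|}|\partial^\nu\Phi_j^*u|\le C_mW_j^{C_m}\,v\circ\Phi_j,\qquad v=\sum_{i\le m}K_l^{-i}|D^iu|.$$
By Hölder's inequality and a change of variables,
$$|W_j^{C_m}\,v\circ\Phi_j|_r\le|W_j^{C_m}(\det P_j)^{1/p}|_{pr/(p-r)}\,|v|_p.$$
The first factor is bounded by Proposition 2. The second is at most $C_m|u|_p$ by Bernstein's inequality.

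(b) Apply $D(u\circ\Psi_j)=(Du\,P_j)\circ\Psi_j$ repeatedly. Then use $\langle v\circ\Psi_j\rangle=\langle v\det M_j\rangle$, the Cauchy–Schwarz inequality and Proposition 2.

(c) We have
$$\Psi_{j+1}-\Psi_j=-w_j\circ\Psi_{j+1},\qquad\Phi_{j+1}-\Phi_j=\int_0^1\big(M_j\circ(\mathrm{id}+tw_j)\big)w_j\,dt.$$
Both are uniformly bounded by $(3/2)^j/K_{j+1}$. So the uniform limits exist and are inverse to each other.

The $i$-th derivatives of both increments have $L^q$ norm at most $C_{i,q}a_jK_j^{i-1}$. For the first this follows from (b). For the second it follows from Proposition 2 and (5), since the Jacobian of $\mathrm{id}+tw_j$ is at least $2^{-N}$. Now apply (1) to the two series and, with $s=1$, to their tails. ∎

## 4. Proof of Theorem A

Put $f_j=S_{K_j}f$, $g_j=f_{j+1}-f_j$ and $c_j=|g_j|_p$. Each $g_j$ is a sum of $\log_2L$ consecutive blocks $\Delta_lf$. Hence
$$\Big(\sum_jK_j^{2\sigma}c_j^2\Big)^{1/2}\le C_\sigma\|f\|_{\sigma,p}\qquad(\sigma>0).\tag{8}$$

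### 4.1 The iteration

We construct $\lambda_j\in\mathbb R^N$, maps $\Phi_j$ as in Section 3, and smooth errors $e_j$, such that
$$\Phi_j^*(\alpha+\lambda_j+f_j)=\alpha+e_j,\qquad\langle e_j\rangle=0.\tag{9}$$
Start with $\lambda_0=-\langle f\rangle$ and $e_0=0$.

Given $e_j$, let $w_j$ be the trigonometric polynomial of mean zero solving
$$Dw_j\,\alpha=S_{K_{j+1}}e_j.$$
Put $a_j=K_{j+1}\sum_k|\hat w_j(k)|$. The derivative bounds in (5) hold, and Lemma 1 gives
$$a_j\le CK_j^{\tau+1}|e_j|_r.\tag{10}$$

Let $A_0\in(0,\frac12]$ be so small that $A\le A_0$ implies $|P_j-I|_2\le\frac12$ in Proposition 2. We perform step $j$ provided that
$$a_0^2+\dots+a_j^2\le A_0^2.\tag{11}$$
Then $\Phi_{j+1}=\Phi_j\circ\phi_j$ is a diffeomorphism and $|\langle P_{j+1}\rangle^{-1}|\le2$. Define
$$\tilde e_j=\phi_j^*(\alpha+e_j)-\alpha=(D\phi_j)^{-1}\big(e_j\circ\phi_j-S_{K_{j+1}}e_j\big),$$
$$z_j=-\langle P_{j+1}\rangle^{-1}\langle\tilde e_j+\Phi_{j+1}^*g_j\rangle,\qquad\lambda_{j+1}=\lambda_j+z_j,\qquad e_{j+1}=\tilde e_j+\Phi_{j+1}^*(g_j+z_j).$$
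With these definitions (9) holds for $j+1$.

**Lemma 4.** *Under (11), for every $m\ge1$,*
$$[e_{j+1}]_{m,j+1}\le(2^{1-m}+C_ma_j)[e_j]_{m,j}+C_mc_j,\qquad|z_j|\le C(a_j[e_j]_{1,j}+c_j).$$

*Proof.* Let $E=[e_j]_{m,j}$. Write $\tilde e_j=(D\phi_j)^{-1}(u+v)$, where
$$u=e_j\circ\phi_j-e_j,\qquad v=(1-S_{K_{j+1}})e_j.$$
By (3), $[v]_{m,j+1}\le2^{-m}E$. Also $\langle v\rangle=0$.

For $0\le t\le1$, composition with $\mathrm{id}+tw_j$ has norm at most $1+Ca_j$ on $L^r$. For $|\nu|\le m$, the chain rule gives
$$\partial^\nu u=\big((\partial^\nu e_j)\circ\phi_j-\partial^\nu e_j\big)+\sum_{1\le|\nu'|\le|\nu|}G_{\nu\nu'}\,(\partial^{\nu'}e_j)\circ\phi_j.$$
Each term of $G_{\nu\nu'}$ contains a derivative of $w_j$, so $|G_{\nu\nu'}|\le C_ma_jK_{j+1}^{|\nu|-|\nu'|}$. The sum therefore has $L^r$ norm at most $C_ma_jK_{j+1}^{|\nu|}E$.

Consider the first bracket. If $|\nu|<m$, the fundamental theorem of calculus bounds its $L^r$ norm by
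$$C|w_j|_\infty K_j^{|\nu|+1}E\le Ca_jK_{j+1}^{|\nu|}E.$$
If $|\nu|=m$, the triangle inequality bounds it by $(2+Ca_j)K_j^mE$. Hence
$$[u]_{m,j+1}\le(2L^{-m}+C_ma_j)E,\qquad|u|_r\le Ca_j[e_j]_{1,j}.$$

Finally, $|D^i((D\phi_j)^{-1}-I)|_\infty\le C_ia_jK_{j+1}^i$ and $2L^{-m}\le 2^{-m}$. It follows that
$$[\tilde e_j]_{m,j+1}\le(2^{1-m}+C_ma_j)E,\qquad|\langle\tilde e_j\rangle|\le Ca_j[e_j]_{1,j}.$$
Lemma 3(a), applied to $g_j$ and to the constant field $z_j$, gives both claims. ∎

### 4.2 The iteration never stops

Fix $m$ with $2^{1-m}L^{\tau+1}\le\frac14$. Decrease $A_0$ so that $C_mA_0L^{\tau+1}\le\frac14$; this does not change the constants of Lemma 4.

Suppose that steps $0,\dots,n-1$ have been performed. The numbers $y_j=K_j^{\tau+1}[e_j]_{m,j}$ satisfy
$$y_0=0,\qquad y_{j+1}\le\tfrac12y_j+CK_j^{\tau+1}c_j\quad(j<n).\tag{12}$$
By (8) and (10), $(\sum_{j\le n}a_j^2)^{1/2}\le C\delta$, with $C$ independent of $n$. If $C\eta\le A_0$, then (11) holds at step $n$. So all steps can be performed, and (5) holds with $A\le C\delta$.

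### 4.3 Estimates in all norms

No further smallness is needed here. Let $\sigma>0$, and let $m$ be any integer with $2^{1-m}L^\sigma\le\frac14$. By Lemma 4, the numbers $y_j=K_j^\sigma[e_j]_{m,j}$ satisfy
$$y_{j+1}\le\kappa_jy_j+C_{m,\sigma}K_j^\sigma c_j,\qquad\kappa_j=\tfrac14+C_mL^\sigma a_j\le\tfrac12\big(1+2C_m^2L^{2\sigma}a_j^2\big).$$
Since $\sum a_j^2\le1$, a product of $n$ consecutive factors $\kappa_j$ is at most $C_{m,\sigma}2^{-n}$. Young's inequality for sequences and (8) give
$$\Big(\sum_jK_j^{2\sigma}[e_j]_{m,j}^2\Big)^{1/2}\le C_{m,\sigma}\|f\|_{\sigma,p}.\tag{13}$$
The left side increases with $m$, so (13) holds for every $m$.

Take $\sigma=s+\tau$ and use (10). This gives
$$\Big(\sum_jK_j^{2s-2}a_j^2\Big)^{1/2}\le C_s\|f\|_{s+\tau,p}.$$
Lemma 3(c) now provides a homeomorphism $\Psi$ satisfying part 2.

If $f\in B^{\tau+1}_{p,1}$, then $\sum K_j^{\tau+1}c_j<\infty$, and (10), (12) give $\sum a_j<\infty$. By (7), $M_j$ and $P_j$ then converge uniformly. This proves part 4.

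### 4.4 The limit straightens the field

By Lemma 4 and (13), $|z_j|+c_j\le C\delta K_j^{-\tau-1}$. So $\lambda_j$ converges to some $\lambda$ with $|\lambda|\le C\delta$. Since $\tau+1\ge N>N/p$, Bernstein's inequality shows that $f_j\to f$ uniformly and that $|f|_\infty\le C\delta$.

With $X=\alpha+\lambda+f$, equation (9) gives
$$\Phi_j^*X=\alpha+R_j,\qquad R_j=e_j+\sum_{l\ge j}\Phi_j^*(g_l+z_l).$$
Apply (4), (13) and Lemma 3(a). Because $N/r<\tau+1$,
$$|R_j^{\sharp j}|_r\le C\delta\sum_{l\ge j}(K_l/K_j)^{N/r}K_l^{-\tau-1}\le C\delta K_j^{-\tau-1}.\tag{14}$$
In particular $|R_j|_\infty\le CK_j^{N/r}|R_j^{\sharp j}|_r\to0$. Hence
$$D\Psi_j\,X=\alpha+R_j\circ\Psi_j\longrightarrow\alpha\quad\text{uniformly}.$$
Integrating along any solution of $\dot x=X(x)$ shows that $\Psi$ straightens $X$ to $\alpha$. Since $\Psi_j\to\Psi$ in $H^1$, we also have
$$D\Psi\,X=\alpha\quad\text{almost everywhere}.\tag{15}$$
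Subtracting $\langle\Psi-\mathrm{id}\rangle$ from $\Psi$ preserves all these properties. This proves part 1.

### 4.5 Uniqueness

Let $\alpha'=\int(X+z)\,d\mu$ be a rotation vector of $X+z$. Let $\mu_j=(\Psi_j)_*\mu$ and $Z=P_jz+R_j$, so that $\Phi_j^*(X+z)=\alpha+Z$. Test the invariance of $\mu$ with $\Psi_j-\mathrm{id}$ and with $e^{-ik\cdot\Psi_j}$. This gives
$$\alpha'=\alpha+\int Z\,d\mu_j,\qquad|\alpha\cdot k|\,|\hat\mu_j(k)|\le|k|\int|Z|\,d\mu_j.\tag{16}$$
If $z=0$, letting $j\to\infty$ gives $\alpha'=\alpha$. If $|z|>1$, then $|\alpha'-\alpha-z|\le|\lambda|+|f|_\infty\le C\delta\le\frac12$.

Now let $0<|z|\le1$. Choose the largest $j$ with $K_j^{\tau+1}|z|\le1$. Proposition 2 and the inequality $|\partial^\nu u|_2^2\le|u|_2|\partial^{2\nu}u|_2$ give $[P_j-I]_{N,j}\le C\delta^{1/2}$. By (4) and (14),
$$|(Z-z)^{\sharp j}|_r\le C\delta^{1/2}|z|.$$
Put $T=\int|Z-z|\,d\mu_j$.

Let $\mathcal K$ be the product of the Fejér kernels of order $K_j$ in the $N$ variables. It is nonnegative, and $\mathcal K\ge cK_j^N$ on $[-\pi/K_j,\pi/K_j]^N$. So $\mathcal K*\mu_j\ge cK_j^N\mu_j(Q)$ on each cube $Q$ of the partition. With $r'=r/(r-1)$, the Hausdorff–Young inequality, (16) and Lemma 1 give
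$$|\mathcal K*\mu_j|_{r'}\le1+CK_j^{\tau+1}(|z|+T)\le C(1+T/|z|).$$
Consequently
$$T\le C\big\langle(Z-z)^{\sharp j}\,(\mathcal K*\mu_j)\big\rangle\le C\delta^{1/2}(|z|+T).$$
For small $\eta$ this yields $|\alpha'-\alpha-z|\le T\le|z|/2$.

In particular, $\alpha$ is a rotation vector of $X+z$ only if $z=0$. So $\lambda$ is unique. The difference of two maps straightening $X$ is continuous, periodic and constant along a dense orbit. So $\Psi$ is unique once $\langle\beta\rangle=0$. Theorem A is proved. ∎

## 5. Proof of Theorem B

Dividing $\xi$ and $f$ by $\gamma$, we may take $\gamma=1$ everywhere except in the measure estimate. Write $\lambda(\alpha,f)$ for the modifying term of Theorem A. We use Theorem A with $p=2$ and with $p=3/2$. By uniqueness, both choices give the same $\lambda$ and $\Psi$.

### 5.1 The frequency map

For $i=1,2$, let $\alpha_i\in DC(1,\tau)$ and $\|f^{(i)}\|_{\tau+1}\le\delta$. Let $\lambda^{(i)}$, $X_i$ and $\Psi^{(i)}=\mathrm{id}+\beta_i$ be given by Theorem A.

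The image of Lebesgue measure under $(\Psi^{(1)})^{-1}$ is invariant under the flow of $X_1$. It is the weak limit of the measures with densities $\det D\Psi_j$, where $\Psi_j$ are the approximations of $\Psi^{(1)}$. By Proposition 2,
$$\langle(\det D\Psi_j)^3\rangle=\langle(\det P_j)^2\rangle\le C.$$
So it has a density $J$ with $|J|_3\le C$.

We have $\langle JX_1\rangle=\alpha_1$ by Theorem A(3). By approximation, $\langle J\,Du\,X_1\rangle=0$ for all $u\in H^1$. Taking $u=\beta_2$ and using (15), we find
$$\alpha_2-\alpha_1=\big\langle J\,(I+D\beta_2)(X_2-X_1)\big\rangle.$$
Here $\langle J\rangle=1$ and $|D\beta_2|_6\le C\delta$. Expanding $X_2-X_1$ and absorbing a term $C\delta|\lambda^{(2)}-\lambda^{(1)}|$, we obtain
$$|\lambda^{(2)}-\lambda^{(1)}|\le C\delta|\alpha_2-\alpha_1|+C|f^{(2)}-f^{(1)}|_2.\tag{17}$$

By Kirszbraun's theorem, extend $\xi\mapsto f(\xi)$ to a $\delta$-Lipschitz map $\mathbb R^N\to L^2$. Compose it with the nearest-point projection onto the closed convex set $\{\|u\|_{\tau+1}\le\delta\}\subset L^2$. This does not change $f$ on $\mathcal O$.

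For $\alpha\in DC(1,\tau)$, the map $\xi\mapsto\alpha+\lambda(\alpha,f(\xi))$ is a contraction by (17). Write its fixed point as $\alpha+\Lambda(\alpha)$. By (17) and Theorem A(1),
$$\sup|\Lambda|+\operatorname{Lip}\Lambda\le C\delta.$$
Extend $\Lambda$ to $\mathbb R^N$ with the same bounds, and put $\alpha_\infty=(\mathrm{id}+\Lambda)^{-1}$.

If $\xi\in\mathcal O_\infty$ and $\alpha=\alpha_\infty(\xi)$, then $\xi=\alpha+\lambda(\alpha,f(\xi))$. So Theorem A straightens $\xi+f(\xi)$ to $\alpha$ and gives the first estimate on $\beta$.

In the original scaling, $\alpha_\infty(\mathcal O\setminus\mathcal O_\infty)$ lies in a ball depending only on $\mathcal O$, and outside $DC(\gamma,\tau)$. Its measure is at most $C_{\mathcal O}\gamma\sum_{k\ne0}|k|^{-\tau-1}$. The series converges for $\tau>N-1$, and $\operatorname{Lip}\alpha_\infty^{-1}\le2$. This gives the measure estimate.

If $f$ is even, then $x\mapsto-\Psi(-x)$ also straightens the field, so $\beta$ is odd by uniqueness. If the $l$-th component of $f$ vanishes, then the $l$-th component of $\beta$ has constant derivative along orbits, equal to the $l$-th component of $-\lambda$. Boundedness, density of the orbits and $\langle\beta\rangle=0$ force both components to vanish.

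### 5.2 The cohomological equation

**Lemma 5.** *Let $X$ be as in Theorem A, with $\gamma=1$ and $\eta$ small enough. For each $g\in B^{\tau+1}_{p,2}$ there are a continuous function $u$ and a constant $c$ such that $\frac d{dt}u(x(t))=g(x(t))-c$ along the orbits of $X$, and*
$$\|u\|_s\le C_s\big(\|g\|_{s+\tau,p}+\|f\|_{s+\tau,p}\|g\|_{\tau+1,p}\big),\qquad s>0.$$

*Proof.* We may assume that $g$ is scalar and nonzero. Put $\varepsilon=\eta/\|g\|_{\tau+1,p}$. On $\mathbb T^N\times\mathbb T\ni(x,y)$, run the construction of Sections 4.1–4.4 with frequency $(\alpha,0)$ and perturbation $(f,\varepsilon g)$. This perturbation has norm at most $2\eta$.

By induction, all the functions $e_j,w_j,M_j,R_j$ are independent of $y$. The Diophantine condition and the inequality $\tau+1\ge N$ enter only through Lemma 1, inequality (4) and Bernstein's $L^\infty$ bound. These are now applied to functions on $\mathbb T^N$, so the proof is unchanged.

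We obtain a modifying term $(\lambda',\lambda'')$ and a straightening map $(x+\beta'(x),\,y+\beta''(x))$, with
$$\|\beta''\|_s\le C_s(\|f\|_{s+\tau,p}+\varepsilon\|g\|_{s+\tau,p}).$$
The field $\alpha+\lambda'+f$ has rotation vector $\alpha$, so $\lambda'=\lambda$ by Theorem A(3). Along orbits, $y+\beta''(x)$ is constant and $\dot y=\lambda''+\varepsilon g(x)$. Thus $u=-\beta''/\varepsilon$ has the required properties. ∎

### 5.3 The Lipschitz estimate

Let $s\ge2$ and $\mathcal F(\sigma)=\|f\|_\sigma^{1,\mathcal O}$. We may assume $\mathcal F(s+2\tau)<\infty$. Then all the maps $\beta(\xi)$ are $C^1$.

Take $\xi_1,\xi_2\in\mathcal O_\infty$. Put $X_i=\xi_i+f(\xi_i)$, $\beta_i=\beta(\xi_i)$, $\zeta=\xi_2-\xi_1$ and $h=f(\xi_2)-f(\xi_1)$. Subtracting the equations $(I+D\beta_i)X_i=\alpha_\infty(\xi_i)$ gives
$$D(\beta_1-\beta_2)\,X_1=g+\text{const},\qquad g=h+D\beta_2\,(\zeta+h).$$
We have $|D\beta_2|_6\le C$ and $|h|_2\le|\zeta|$. By (2) and Theorem A(2), for $\sigma>0$,
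$$\|g\|_{\sigma,3/2}\le C_\sigma\big(\|h\|_\sigma+\|\beta_2\|_{\sigma+1,6}|\zeta|\big)\le C_\sigma\mathcal F(\sigma+\tau+1)|\zeta|.$$

Let $u$ be given by Lemma 5 for $X_1$ and $g$, with $p=3/2$. The continuous function $\beta_1-\beta_2-u$ has constant derivative along the orbits of $X_1$. It is bounded and the orbits are dense, so it is constant. Hence $\beta_1-\beta_2=u-\langle u\rangle$, and
$$\|\beta_1-\beta_2\|_{s-1}\le C_s\big(\mathcal F(s+2\tau)+\mathcal F(s+\tau-1)\,\mathcal F(2\tau+2)\big)|\zeta|.$$

The function $\mathcal F$ is log-convex, being a sum of suprema of log-convex functions. The indices $s+\tau-1$ and $2\tau+2$ lie in $[\tau+1,s+2\tau]$, and their sum equals the sum of the endpoints. Therefore
$$\mathcal F(s+\tau-1)\,\mathcal F(2\tau+2)\le\mathcal F(\tau+1)\,\mathcal F(s+2\tau)\le\mathcal F(s+2\tau).$$
This proves the second estimate on $\beta$ and completes the proof of Theorem B. ∎

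## 6. Proof of Theorem C

In this section constants may also depend on $\alpha$ and on the Sobolev indices.

**An explicit family.** Let $k\in\mathbb Z^N\setminus\{0\}$, $\omega=\alpha\cdot k$, $v=k/|k|^2$ and $|\rho|<1$. Put
$$f=-\frac{2\rho\omega}{1-\rho^2}\,v\cos(k\cdot x),\qquad\lambda=\frac{2\rho^2\omega}{1-\rho^2}\,v,\qquad\beta=2v\sum_{l\ge1}\frac{\rho^l}l\sin(l\,k\cdot x).\tag{18}$$
Let $\mathcal P=(1-\rho^2)/(1+\rho^2-2\rho\cos(k\cdot x))$ be the Poisson kernel. Then
$$I+D\beta=I+(\mathcal P-1)vk^T,\qquad\alpha+\lambda+f=\alpha+\omega(\mathcal P^{-1}-1)v.$$
Since $\mathcal P>0$, the map $\mathrm{id}+\beta$ is a diffeomorphism. Multiplying the two expressions shows that it straightens $\alpha+\lambda+f$ to $\alpha$.

The modifying term is unique even when $f$ is not small. Indeed, suppose that $\alpha+\lambda'+f$ can be straightened to $\alpha$. The motion orthogonal to $k$ is linear, so $\lambda'$ is parallel to $k$. The variable $y=k\cdot x$ obeys
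$$\dot y=b-\varepsilon\cos y,\qquad b=\omega+k\cdot\lambda',\qquad\varepsilon=\frac{2\rho\omega}{1-\rho^2}.$$
Its mean velocity is $\operatorname{sgn}(b)\sqrt{(b^2-\varepsilon^2)_+}$. This must equal $\omega\ne0$, which determines $b$. Uniqueness of $\beta$ follows as in Section 4.5.

**Part 1.** Take $k=k_n$ and $\rho=1-|k|^{-\kappa}$, where $0<\kappa<\tau+1-\sigma$. For $t\ge0$, the $H^t$ and $C^t$ norms of $f$ are $O(|k|^{t-\tau-1+\kappa})$. They tend to $0$ for $t=\sigma$. The single mode $l=\lceil|k|^\kappa\rceil$ gives $\|\beta\|_s\ge c|k|^{(1+\kappa)(s-1)}$. Hence
$$\|\beta\|_s/\|f\|_{s+d}\ge c\,|k|^{\kappa(s-2)+\tau-d},$$
which tends to infinity when $s$ is large.

**Part 2.** Take $k=k_n$ and $\rho=e^{-|k|}$. Then $f\to0$ in $C^\infty$. The mode $l=1$ gives $\|\beta\|_s/\|f\|_{s+d}\ge c|k|^{\tau-d}$, which is unbounded if $d<\tau$.

**Part 3.** Passing to a subsequence, assume that $K_{j_n}<|k_n|\le K_{j_n+1}$ with $j_1<j_2<\cdots$. For small $\varepsilon>0$ put
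$$a_{j_n}=\frac\varepsilon n,\qquad w_{j_n}=\frac{a_{j_n}}{K_{j_n+1}}\,\frac{k_n}{|k_n|}\sin(k_n\cdot x),$$
and put $a_j=0$, $w_j=0$ for all other $j$. Then (5) holds. Let $\Phi=\lim\Phi_j$.

The fields $Y_j=(M_j\alpha)\circ\Psi_j$ satisfy
$$Y_{j+1}-Y_j=\big((M_j\circ\phi_j)\,Dw_j\,\alpha\big)\circ\Psi_{j+1}.$$
By exactness, $|D^i(Dw_j\,\alpha)|_\infty\le C_ia_jK_j^{i-\tau-1}$. Proposition 2 and Lemma 3(b) give the same bound for $|D^i(Y_{j+1}-Y_j)|_2$. By (1), $Y_j$ converges in $H^{\tau+1}$, hence uniformly, to a field $\alpha+f$ with $\|f\|_{\tau+1}\le C\varepsilon$.

The curves $t\mapsto\Phi_j(x+t\alpha)$ are orbits of $Y_j$. So the curves $t\mapsto\Phi(x+t\alpha)$ are orbits of $\alpha+f$. By Theorem A(3), the modifying term of $f$ is $0$. The straightening map of Theorem A, composed with $\Phi$, commutes with the linear flow, so it is a translation. It therefore suffices to show that $\Phi$ is not Lipschitz.

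All the maps $\phi_j$ fix $0$, so
$$\det M_j(0)\ge\prod_{l<j}(1+a_l/L)\longrightarrow\infty.$$
Suppose that $\Phi$ has Lipschitz constant $\ell$. We have $|\Phi^{-1}-\Psi_j|_\infty\le\sum_{l\ge j}|w_l|_\infty\le1/K_j$, and hence $|\Phi_j-\Phi|_\infty\le\ell/K_j$. So $\Phi_j$ maps the ball $|x|\le1/K_j$ into a ball of radius $2\ell/K_j$. By (6), $\det M_j\ge c\det M_j(0)$ on the first ball. Comparing volumes gives $\det M_j(0)\le C\ell^N$, a contradiction.

**Exact vectors for $\tau>N-1$.** Call an irrational $\vartheta\in(0,1)$ *good* if its convergents $p_l/q_l$ satisfy $q_{l+1}\le4q_l^\tau$ for all $l$. By the best approximation property, $(1,\vartheta)$ then satisfies the Diophantine condition on $\mathbb Z^2$ with constant $\frac18$.

Let $\vartheta$ be good and $\gamma\le\frac18$. We claim that the set of $y\in[0,1]^{N-2}$ with $(1,\vartheta,y)\notin DC(\gamma,\tau)$ has measure at most $C\gamma$, uniformly in $\vartheta$. For $N=2$ there is nothing to prove. Otherwise, each $k=(k^1,k^2,k')$ with $k'\ne0$ excludes a set of measure at most $C\gamma|(k^2,k')|^{-\tau}/|k'|$. For given $(k^2,k')$, this set is nonempty for at most $C|k'|$ values of $k^1$. The remaining sum over $\mathbb Z^{N-1}$ converges, which proves the claim.

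Fix $\gamma$ so small that any two good numbers admit a common $y$. Let $\vartheta$ have $(l+1)$-st partial quotient $\lceil q_l^{\tau-1}\rceil$ for every $l$. Then $q_l^\tau\le q_{l+1}\le3q_l^\tau$. So $\vartheta$ is good and $|q_l\vartheta-p_l|\le q_l^{-\tau}$. Thus every $(1,\vartheta,y)\in DC(\gamma,\tau)$ is exact.

**Part 4.** Given $l$, let $\vartheta'$ have the same first $l+1$ partial quotients as $\vartheta$, and all later ones equal to $1$. Then $\vartheta'$ is good and $\vartheta'\ne\vartheta$. Choose $y$ such that $\alpha=(1,\vartheta,y)$ and $\alpha'=(1,\vartheta',y)$ both lie in $DC(\gamma,\tau)$.

Let $k=(-p_l,q_l,0)$, $\omega=\alpha\cdot k$ and $\omega'=\alpha'\cdot k$. Then
$$|\omega|,|\omega'|\le q_l^{-\tau},\qquad|\omega-\omega'|=q_l|\alpha-\alpha'|.$$
Apply Theorem B on $\mathcal O=[-1,2]^N$ to the parameter-independent perturbation $f=-\varepsilon v\cos(k\cdot x)$. For small $\varepsilon$, the points $\xi=\alpha_\infty^{-1}(\alpha)$ and $\xi'=\alpha_\infty^{-1}(\alpha')$ lie in $\mathcal O_\infty$. They tend to $\alpha$ and $\alpha'$ as $\varepsilon\to0$.

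By (18), $\beta(\xi)=\varepsilon\omega^{-1}v\sin(k\cdot x)+O(\varepsilon^2)$, and likewise for $\xi'$ with $\omega'$. Therefore
$$\lim_{\varepsilon\to0}\frac{\|\beta(\xi)-\beta(\xi')\|_{s-1}}{|\xi-\xi'|\,\|f\|_{s+d}}\ge c\,|k|^{-1-d}\frac{q_l}{|\omega\omega'|}\ge c\,q_l^{2\tau-d},$$
with $c>0$ independent of $l$. This is unbounded if $d<2\tau$. ∎
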